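\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\bf\LARGE Unitarity test of lepton mixing\\[4pt] without knowledge of the matter density}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kitano, Sato and Sugama tested the unitarity of lepton mixing by fitting long baseline spectra with a constant, known matter density, and found that a wrong treatment of matter fakes a signal. We construct an exact null test which needs no information on the density. It uses the four probabilities $\nu_{e,\mu}\to\nu_{e,\mu}$ available at T2HK and a neutrino factory. They fix a unitarity triangle of the evolution matrix, and we prove that this triangle becomes exactly flat at some energy near the first oscillation maximum. The proof holds for every density profile, baseline, CP phase and mass ordering. It requires only broad ranges for the other parameters and a measured $\nu_e$ disappearance of at least $5\%$ at two energies. When unitarity is violated, the test quantity equals a determinant to which all sterile neutrinos contribute with the same sign. For the four-generation example of those authors, an analytic estimate gives a signal of $0.025$ and a statistical error of $0.0035$, once a twofold ambiguity is resolved.
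\end{abstract}

\section{Introduction}

Neutrino oscillation data are usually interpreted with three generations and a unitary mixing matrix. As the measurements become precise, unitarity itself can be examined, as it has been for quarks. It fails for the $3\times3$ part of the matrix if the known neutrinos mix with additional states. This possibility has been studied through fits with non-unitary matrices~\cite{Antusch,Parke,Blennow,FMN} and through the triangles formed by the matrix elements~\cite{Farzan,Ellis,Guigue}.

A different approach is to build from the spectra a quantity which vanishes for unitary mixing~\cite{Sato,KSS1}. Kitano, Sato and Sugama~\cite{KSS2} extended it to oscillations in matter. They fit the appearance probability with four functions of energy and form a combination $\tilde\xi$ of the coefficients. The functions are computed for a constant density, with the mass differences and the $|U_{ej}|^2$ fixed at reference values. The test detects their four-generation example at more than $2\sigma$. They also find that omitting the matter effect produces a false signal above $3\sigma$, even at $295$~km, and conclude that the reach of the test is limited by the treatment of matter.

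In this paper, we remove this limitation. Instead of the mixing matrix we consider the evolution matrix from source to detector, which is unitary whatever matter lies in between. At a fixed energy this gives only a triangle inequality among the probabilities. Our main result is that the inequality must be saturated somewhere in a known energy window, for every density profile. It thereby becomes an equality, which can be tested with no oscillation formula and no model of the Earth. The price is that two survival channels are needed in addition to the T-conjugate pair. Both come from the beams already assumed in Ref.~\cite{KSS2}.

The inequality itself is the classical condition for a $3\times3$ matrix to consist of the squared moduli of a unitary matrix~\cite{AuYeung,JS,Bengtsson}. Triangles of the effective mixing matrix at constant density~\cite{Zhang} and identities obeyed by its elements~\cite{Fong} have also been discussed. Recently, Ref.~\cite{Cheng} proposed a parametrization-free test of CP violation in which matter effects cancel to first order. To our knowledge, the forced flattening of the triangle of the evolution matrix, and the resulting unitarity test, are new.

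Section~\ref{sec:2} introduces the test, proves it, and computes its response to non-unitarity. Section~\ref{sec:3} estimates the statistical sensitivity, and Sec.~\ref{sec:4} is a summary. The energy resolution is treated in the Appendix.

\section{Neutrino oscillation and the unitarity of the evolution matrix}
\label{sec:2}

\subsection{Neutrino oscillation in matter of arbitrary density}

Let $x\in[0,1]$ be the position in units of the baseline $L$. The evolution matrix obeys $i\,dS/dx=HS$ and $S(0)=1$, with
\begin{equation}
H=\frac{L}{2E}\,U\,{\rm diag}(0,\Delta m^2_{21},\Delta m^2_{31})\,U^\dagger
+{\rm diag}\big(v(x),0,0\big)+W(x).
\label{eq:H}
\end{equation}
The potential $v(x)=\sqrt2G_Fn_e(x)L$ may be any real integrable function. The Hermitian matrix $W(x)$ allows for energy-independent non-standard interactions and vanishes in the standard case. We measure its size by $w=\int_0^1\|W\|\,dx$, with the operator norm. Antineutrinos correspond to $U\to U^*$, $v\to-v$, $W\to-W^*$ and need no separate treatment. We write $S$ for $S(1)$, and $P_{\alpha\beta}=|S_{\beta\alpha}|^2$ for the probability of $\nu_\alpha\to\nu_\beta$.

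With $s=\sin\theta_{23}$ and $c=\cos\theta_{23}$, we use the basis
\begin{equation}
\nu_e,\qquad \nu_a=c\,\nu_\mu-s\,\nu_\tau,\qquad \nu_b=s\,\nu_\mu+c\,\nu_\tau ,
\end{equation}
which is customary for varying density~\cite{YKT}. In this basis the second and third columns of $U$ are $(s_{12}c_{13},\,c_{12},\,-s_{12}s_{13}e^{i\delta})$ and $(s_{13}e^{-i\delta},\,0,\,c_{13})$. For $W=0$ it follows that
\begin{equation}
|H_{ea}|=g\,c_{13},\qquad |H_{ab}|=g\,s_{13},\qquad |H_{eb}|=k,\qquad H_{bb}-H_{aa}=h .
\label{eq:entries}
\end{equation}
Here $\Delta_{ij}=\Delta m_{ij}^2L/4E$ and
\begin{gather}
g=2\Delta_{21}s_{12}c_{12},\qquad
k=2\,|\Delta_{31}-s_{12}^2\Delta_{21}|\,s_{13}c_{13},\qquad
h=\frac{\Delta m^2_{\rm eff}L}{2E},\\
\Delta m^2_{\rm eff}=c_{13}^2\big(\Delta m^2_{31}-s_{12}^2\Delta m^2_{21}\big)-\cos2\theta_{12}\,\Delta m^2_{21}.
\label{eq:meff}
\end{gather}
The density enters only $H_{ee}$.

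We need two elementary bounds which do not involve $H_{ee}$.
\begin{itemize}
\item[(A)] For two Hermitian Hamiltonians, $\|S_1(x)-S_2(x)\|\le\int_0^x\|H_1-H_2\|\,dx'$. This follows by integrating $d(S_2^\dagger S_1)/dx=-iS_2^\dagger(H_1-H_2)S_1$.
\item[(B)] If the off-diagonal part of row $j$ of $H$ has length at most $\ell$, the off-diagonal parts of row $j$ and column $j$ of $S(x)$ have length at most $\ell x$. To see this, decouple the state $j$, which changes $H$ by a matrix of norm at most $\ell$, and apply (A).
\end{itemize}
For example, (B) with $j=e$ and $W=0$ gives
\begin{equation}
1-P_{ee}\le k^2+g^2 .
\label{eq:leak}
\end{equation}

\subsection{Implications of unitarity for the four probabilities}

Let $K$ be the $2\times2$ matrix of amplitudes among $\nu_e$ and $\nu_\mu$. We define
\begin{align}
Q&=K_{ee}K_{\mu\mu}K_{e\mu}^*K_{\mu e}^*,\qquad
|Q|=\sqrt{P_{ee}P_{\mu\mu}P_{e\mu}P_{\mu e}},\\
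R&=1-P_{ee}-P_{\mu\mu}-P_{e\mu}-P_{\mu e}+P_{ee}P_{\mu\mu}+P_{e\mu}P_{\mu e}.
\end{align}
Both $R$ and $|Q|$ are measurable. Expanding the determinant gives, for any $K$,
\begin{equation}
D\equiv\det(1-K^\dagger K)=1-\tr K^\dagger K+|\det K|^2=R-2\re Q .
\label{eq:D}
\end{equation}

If $K$ is a block of a $3\times3$ unitary matrix $S$, then $(1-K^\dagger K)_{\alpha\beta}=S_{\tau\alpha}^*S_{\tau\beta}$ has rank at most one. Hence $D=0$, and
\begin{equation}
R-2|Q|\le0\le R+2|Q|
\label{eq:ineq}
\end{equation}
at every energy. This is the known inequality~\cite{AuYeung,JS,Bengtsson} for the triangle
\begin{equation}
S_{ee}S_{e\mu}^*+S_{\mu e}S_{\mu\mu}^*+S_{\tau e}S_{\tau\mu}^*=0 ,
\label{eq:triangle}
\end{equation}
whose area is $|\im Q|/2$. One side of Eq.~\eqref{eq:ineq} is saturated exactly when the triangle is flat.

For a closed energy interval $I$, we introduce the test quantities
\begin{equation}
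\zeta_+=\max_{E\in I}\big(R-2|Q|\big),\qquad
\zeta_-=\min_{E\in I}\big(R+2|Q|\big).
\end{equation}
We assume that the oscillation parameters lie in the ranges
\begin{equation}
\begin{gathered}
0.25\le s_{12}^2\le0.35,\qquad s_{13}^2\le0.025,\qquad 0.4\le s_{23}^2\le0.6,\\
r\equiv\Delta m^2_{21}/|\Delta m^2_{\rm eff}|\le0.035 ,
\end{gathered}
\label{eq:ranges}
\end{equation}
which cover the values allowed by the global fit~\cite{NuFIT}. The phase $\delta$ and the mass ordering are free. Let $E_1$ and $E_2$ be the energies at which $|h|=2\pi/3$ and $4\pi/3$, respectively. Our main result is the following.

\medskip\noindent
\emph{Let $U$ be unitary and satisfy Eq.~\eqref{eq:ranges}. Let $L$ and $v(x)$ be arbitrary, and let $w\le0.01$. Suppose that}
\begin{equation}
1-P_{ee}\ge0.05+1.5\,w\qquad\text{at } E_1 \text{ and } E_2 .
\label{eq:hyp}
\end{equation}
\emph{Then $\im Q=0$ at some energy $E_*$ between $E_2$ and $E_1$. Consequently, for every interval $I$ containing $[E_2,E_1]$,}
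\begin{equation}
\zeta_+=0\qquad\text{or}\qquad\zeta_-=0 .
\label{eq:test}
\end{equation}

Equation~\eqref{eq:test} is exact. The small parameters $\theta_{13}$ and $r$ are used only to prove that $E_*$ exists, and leave no correction to the equality. The value of $E_*$ depends on the density, but it never has to be predicted.

The condition~\eqref{eq:hyp} refers to a measured probability, so it too can be checked without a density model. For $L=295$~km and the three-generation parameters of Ref.~\cite{KSS2}, the window is $0.42$--$0.83$~GeV, around the peak of the T2HK flux. At its ends one expects $1-P_{ee}\simeq0.07$ for the normal ordering and $0.06$ for the inverted one.

\subsection{Flattening of the triangle}

We show that $\im Q$ has opposite signs at $E_1$ and $E_2$. Put
\begin{equation}
z_e=S_{\mu e}S_{\tau e}^*,\qquad z_\mu=S_{\mu\mu}S_{\tau\mu}^* .
\end{equation}
Multiplying Eq.~\eqref{eq:triangle} by $S_{\mu e}^*S_{\mu\mu}$ gives $Q+P_{e\mu}P_{\mu\mu}+z_e^*z_\mu=0$, so that
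\begin{equation}
\im Q=-\im(z_e^*z_\mu).
\label{eq:ImQ}
\end{equation}
The idea is that $z_e$ stays near the positive real axis, while $z_\mu$ passes from one side of the real axis to the other.

All estimates below are made at $E_1$ or $E_2$. Equation~\eqref{eq:meff} and $0\le\cos2\theta_{12}\le1/2$ give $k\le|h|(1+r/2)\tan\theta_{13}$. We also have $g=|h|\,r\,s_{12}c_{12}$. With $|h|\le4\pi/3$ and Eq.~\eqref{eq:ranges},
\begin{equation}
g\le0.07,\qquad k\le0.683,\qquad g\,s_{13}\le0.0111 .
\label{eq:numbers}
\end{equation}
In addition, $\sin2\theta_{23}\ge\sqrt{0.96}$ and $|\cos2\theta_{23}|\le0.2$.

\paragraph{The phase of $z_e$.}
By (B) with $j=a$, followed by (A) to restore $W$, we have $|S_{ae}|\le g+w$. Since $|S_{ae}|^2+|S_{be}|^2=1-P_{ee}$, the angle $\chi$ defined by $\tan\chi=|S_{ae}/S_{be}|$ satisfies
\begin{equation}
\sin^2\chi\le\frac{(0.07+w)^2}{0.05+1.5\,w}\le0.099 .
\end{equation}
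The last step holds at $w=0$ and $w=0.01$, and in between by convexity. In particular $\chi<\theta_{23}<\pi/2-\chi$.

With $u=S_{ae}/S_{be}$, the phase of $z_e$ is that of
\begin{equation}
\frac{S_{\mu e}}{S_{\tau e}}=\frac{s+c\,u}{c-s\,u}.
\end{equation}
This M\"obius map has real coefficients. It sends the circle $|u|=\tan\chi$ to the circle whose diameter joins the positive numbers $\tan(\theta_{23}\pm\chi)$. The ratio of the radius of that circle to the distance of its center from the origin is $\sin2\chi/\sin2\theta_{23}$. Thus $z_e\neq0$ and
\begin{equation}
|\arg z_e|\le\arcsin\frac{\sin2\chi}{\sin2\theta_{23}}\le0.656 .
\label{eq:ze}
\end{equation}

\paragraph{The phase of $z_\mu$.}
We subtract the vacuum value of $H_{aa}$ times the identity from $H$, which changes only the overall phase of $S$. Let $S'$ be the evolution matrix with $W$ and $H_{ab}$ deleted. By (A),
\begin{equation}
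\|S-S'\|\le w+g\,s_{13}\le0.0211 .
\end{equation}
Write $(h_a,h_b)=(0,h)$ and $(k_a,k_b)=(g,k)$. For $j,l\in\{a,b\}$,
\begin{equation}
i\,\frac{dS'_{jl}}{dx}=h_jS'_{jl}+H_{je}S'_{el},
\end{equation}
where $|H_{je}|\le k_j$, and $|S'_{el}(x)|\le k_l\,x$ by (B). Integration gives
\begin{equation}
\big|S'_{jl}-\delta_{jl}\,e^{-ih_j}\big|\le\tfrac12k_jk_l .
\label{eq:block}
\end{equation}

In the flavor basis, the matrix $\delta_{jl}e^{-ih_j}$ has the elements $S^0_{\mu\mu}=c^2+s^2e^{-ih}$ and $S^0_{\tau\mu}=sc\,(e^{-ih}-1)$. Therefore
\begin{align}
|S_{\mu\mu}-S^0_{\mu\mu}|&\le\tfrac12(cg+sk)^2+0.0211\le0.186,\\
|S_{\tau\mu}-S^0_{\tau\mu}|&\le\tfrac12\big[sc\,(g^2+k^2)+gk\big]+0.0211\le0.163 .
\end{align}
For the values in Eq.~\eqref{eq:numbers}, the first bound is largest at $s^2=0.6$ and the second at $s^2=0.5$. At both energies $\sin^2(h/2)=3/4$, so $|S^0_{\mu\mu}|\ge0.5$ and $|S^0_{\tau\mu}|\ge0.848$. Hence $z_\mu\ne0$, and its phase differs from that of
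\begin{equation}
S^0_{\mu\mu}S^{0*}_{\tau\mu}=sc\,\big[\cos2\theta_{23}\,(\cos h-1)+i\sin h\big]
\label{eq:z0}
\end{equation}
by at most
\begin{equation}
\arcsin\frac{0.186}{0.5}+\arcsin\frac{0.163}{0.848}\le0.382+0.194 .
\end{equation}
Since $|\tan(h/2)|=\sqrt3$, the number~\eqref{eq:z0} makes an angle of at most $\arctan(0.2\sqrt3)\le0.334$ with the imaginary axis. Altogether,
\begin{equation}
\Big|\arg z_\mu-\frac\pi2\,{\rm sgn}(\sin h)\Big|\le0.910 .
\label{eq:zmu}
\end{equation}

\paragraph{The change of sign.}
The bounds~\eqref{eq:ze} and \eqref{eq:zmu} add up to $1.566<\pi/2$. By Eq.~\eqref{eq:ImQ}, $\im Q$ is nonzero and has the sign of $-\sin h$. This sign is opposite at $E_1$ and $E_2$. Since $S$ is continuous in $E$, $\im Q$ vanishes at some $E_*$ in between. There $R=2\re Q=\pm2|Q|$, and together with Eq.~\eqref{eq:ineq} this proves Eq.~\eqref{eq:test}.

\medskip
The limit $\Delta m^2_{21}=0$, $W=0$ shows what distinguishes the two branches. The state $\nu_a$ then decouples. For any profile, unitarity of the $(e,b)$ block gives $|S_{bb}|^2=P_{ee}$ and
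\begin{equation}
Q=-s^2(1-P_{ee})\big(c^2S_{bb}^*+s^2P_{ee}\big).
\end{equation}
Equation~\eqref{eq:block} implies $\re S_{bb}<0$ in the window, so the triangle is flat when $S_{bb}=-\sqrt{P_{ee}}$. The sign of $Q$ there is that of $c^2-s^2\sqrt{P_{ee}}$. Apart from a small shift of the boundary, $\zeta_+$ vanishes in the lower octant of $\theta_{23}$ and $\zeta_-$ in the upper one.

\subsection{Violation of unitarity}

Now let $K(E)$ be any continuous amplitude matrix. Equation~\eqref{eq:D} gives
\begin{equation}
R-2|Q|\le D\le R+2|Q| ,
\end{equation}
with equality on one side wherever $Q$ is real. The signs found above are strict, so such a point $E_*$ survives a sufficiently small violation of unitarity. We then have
\begin{equation}
\begin{aligned}
D(E_*)\le\zeta_+&\le\max_I D &&\text{if } Q(E_*)\ge0,\\
\min_I D\le\zeta_-&\le D(E_*) &&\text{if } Q(E_*)\le0 .
\end{aligned}
\label{eq:bracket}
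\end{equation}
By continuity, the quantity which vanished in Eq.~\eqref{eq:test} is now equal to $D$ at some energy in $I$.

\paragraph{Light sterile neutrinos.}
Suppose that $K$ is a block of a larger unitary evolution matrix. The Cauchy--Binet formula gives
\begin{equation}
D=\sum_{\gamma<\gamma'}\big|S_{\gamma e}S_{\gamma'\mu}-S_{\gamma\mu}S_{\gamma'e}\big|^2 ,
\end{equation}
where $\gamma$ and $\gamma'$ run over $\nu_\tau$ and the sterile flavors. This is a sum of non-negative terms for any number of states, any masses and any profile.

\paragraph{Heavy or averaged-out states.}
In this case the amplitudes are the elements of $NS_mN^\dagger$~\cite{Antusch,Blennow}. Here $N$ is the $3\times3$ part of the mixing matrix, and $S_m$ is the unitary evolution of the three light mass eigenstates, including the neutral-current potential. Averaging adds constants of fourth order in the active-sterile mixing $\Theta$ to the probabilities~\cite{FMN}, which we neglect.

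Let $\kappa$ be the $e\mu$ block of $1-NN^\dagger=\Theta\Theta^\dagger$. The first two rows of $N$ equal $(1-\kappa)^{1/2}$ times two orthonormal rows, which we complete to a unitary matrix $U$. Then
\begin{equation}
K=(1-\kappa)^{1/2}K_0\,(1-\kappa)^{1/2},
\end{equation}
where $K_0$ is the $e\mu$ block of the unitary matrix $\hat S=US_mU^\dagger$.

Put $y_1=(\hat S^*_{\tau e},\hat S^*_{\tau\mu})^{\sf T}$, $y_2=(\hat S_{e\tau},\hat S_{\mu\tau})^{\sf T}$ and $t=\tr\kappa$. Unitarity of $\hat S$ gives $K_0^\dagger K_0=1-y_1y_1^\dagger$, $K_0K_0^\dagger=1-y_2y_2^\dagger$ and $|\det K_0|^2=1-|y_i|^2$. Inserting these in Eq.~\eqref{eq:D}, we find exactly
\begin{equation}
D=\sum_{i=1,2}y_i^\dagger(t-\kappa)\,y_i
+|\det K_0|^2\big[2\det\kappa+(t-\det\kappa)^2\big]-\tr\big(\kappa K_0^\dagger\kappa K_0\big).
\end{equation}
Since $0\le\kappa\le1$ and $\|K_0\|\le1$, the second term lies in $[0,3t^2/2]$ and the last trace lies in $[0,t^2]$. Thus, for every profile,
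\begin{equation}
\Big|D-\sum_{i=1,2}\sum_J\big|\Theta_{eJ}\,y_{i\mu}-\Theta_{\mu J}\,y_{ie}\big|^2\Big|\le\tfrac32\,t^2 ,
\label{eq:response}
\end{equation}
where $J$ labels the additional states. The response is of first order in $1-NN^\dagger$, and different states cannot cancel each other. If $\kappa=0$, then $D=0$ whatever the third row of $N$ is. The test therefore isolates the normalization and orthogonality of the $e$ and $\mu$ rows.

In vacuum and for $\Delta m^2_{21}=0$, Eq.~\eqref{eq:response} becomes
\begin{equation}
D\simeq8\sin^2\!\Delta_{31}\,|U_{\tau3}|^2\sum_J\big|\Theta_{eJ}U_{\mu3}-\Theta_{\mu J}U_{e3}\big|^2 .
\label{eq:Dvac}
\end{equation}
This is largest in our window. It vanishes when $\Theta_{eJ}/\Theta_{\mu J}=U_{e3}/U_{\mu3}$ for all $J$, which is a blind direction of the test in this limit.

\section{Statistical analysis}
\label{sec:3}

The numbers in this section are analytic estimates, not the outcome of a simulation. We assume perfect charge identification and omit backgrounds. As in Ref.~\cite{KSS2}, only statistical errors are included.

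\subsection{Error on the test quantities}

The four probabilities can be reconstructed as smooth curves without an oscillation model, for example as in Ref.~\cite{Cheng}. The bias from the energy resolution is bounded in Appendix~\ref{app}, independently of the density.

Let $F_\pm=R\mp2|Q|$. A shift of a non-degenerate extremum does not affect $\zeta_\pm$ at first order, so
\begin{equation}
(\delta\zeta_\pm)^2=\sum_{\alpha,\beta=e,\mu}
\Big(\frac{\partial F_\pm}{\partial P_{\alpha\beta}}\Big)^2\frac{P_{\alpha\beta}}{\mathcal N_\alpha}.
\label{eq:error}
\end{equation}
Here $\mathcal N_\alpha$ is the effective number of events which the $\nu_\alpha$ beam would give near the extremum for unit probability, with equal cross sections for the two flavors. The derivatives are
\begin{equation}
\frac{\partial F_\pm}{\partial P_{ee}}=-(1-P_{\mu\mu})\mp\frac{|Q|}{P_{ee}},\qquad
\frac{\partial F_\pm}{\partial P_{e\mu}}=-(1-P_{\mu e})\mp\frac{|Q|}{P_{e\mu}},
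\end{equation}
and the same with $e\leftrightarrow\mu$.

\subsection{Number of events at Hyper-Kamiokande}

T2HK~\cite{HK} provides $P_{\mu e}$ and $P_{\mu\mu}$, and a $\mu^+$ neutrino factory at the same baseline provides $P_{e\mu}$ and $P_{ee}$. We take the most favorable setup of Ref.~\cite{KSS2}, with $10^{22}$ fully polarized muons of energy $E_\mu=1.5$~GeV. With $y=E/E_\mu$, the $\nu_e$ fluence is
\begin{equation}
d\Phi=\frac{10^{22}}{\pi L^2}\Big(\frac{E_\mu}{m_\mu}\Big)^2\,24\,y^2(1-y)\,dy .
\end{equation}
This gives $2.3\times10^8~{\rm cm}^{-2}$ between $0.5$ and $0.7$~GeV. For $187$~kt of water, which contains $5\times10^{34}$ neutrons, and a quasielastic cross section of about $0.9\times10^{-38}~{\rm cm}^2$, we obtain $\mathcal N_e\simeq10^5$. For T2HK we assume $\mathcal N_\mu=10^4$, which corresponds to about $450$ appearance events.

\subsection{Unitarity test}

We use the four-generation point of Ref.~\cite{KSS2},
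\begin{equation}
\theta_{13}=8.53^\circ,\quad\theta_{23}=49.3^\circ,\quad\theta_{14}=5.7^\circ,\quad
\theta_{24}=5^\circ,\quad\delta=-165.6^\circ,\quad\delta_{24}=0,
\end{equation}
with the rotations ordered as $R_{34}R_{24}R_{14}R_{23}R_{13}R_{12}$. The eV-scale oscillation is averaged at the far detector, and the probabilities are normalized to the unoscillated flux.

To estimate the signal we neglect matter and $\Delta m^2_{21}$, so that
\begin{equation}
K_{\alpha\beta}=(1-\kappa)_{\alpha\beta}+N_{\alpha3}N_{\beta3}^*\big(e^{-2i\Delta_{31}}-1\big).
\end{equation}
At $\Delta_{31}=\pi/2$ this matrix is Hermitian and $Q$ is real. We find
\begin{equation}
\begin{gathered}
P_{ee}=0.8960,\qquad P_{\mu\mu}=0.0161,\qquad P_{e\mu}=P_{\mu e}=0.0452,\\
Q=-0.0054,\qquad R=0.0141,\qquad D=0.025 ,
\end{gathered}
\end{equation}
in agreement with Eq.~\eqref{eq:Dvac}. Equation~\eqref{eq:bracket} places $\zeta_-$ between $0.018$ and $0.025$. The function $F_-$ has a local minimum at the flat point and is at least $0.026$ at the ends of the window, so we take $\zeta_-\simeq0.025$. Equation~\eqref{eq:error} gives
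\begin{equation}
(\delta\zeta_-)^2=\frac{0.89}{\mathcal N_e}+\frac{0.032}{\mathcal N_\mu},\qquad
\delta\zeta_-\simeq0.0035 .
\end{equation}
The signal is about seven times the error. It is still four times the error if unfolding the spectra reduces both effective counts by a factor of three.

This should not be read as a like-for-like comparison with the $2\sigma$ of Ref.~\cite{KSS2}. Most of the gain comes from the $\nu_e$ survival channel, whose normalization must be known to a few per mille to reach the statistical limit.

Rejecting unitarity requires excluding both branches of Eq.~\eqref{eq:test}. If $Q(E_*)>0$ and $D>0$, then $\zeta_+>0$ already violates the inequality~\eqref{eq:ineq}, and no ambiguity arises. If $Q(E_*)<0$, then $F_+(E_*)=D-4|Q|$, which can be small by accident. This happens in the present example, where $\zeta_+\simeq0.003$. Near the oscillation maximum the model imitates unitary mixing in the other octant. A related degeneracy is known for the appearance channel~\cite{Agarwalla}.

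The ambiguity is removed by independent knowledge of the branch, that is, essentially of the octant. It is also removed by the reactor value of $\theta_{13}$, again with no input on the density. At $E=1.3$~GeV and for $W=0$, Eq.~\eqref{eq:leak} requires $1-P_{ee}\le0.046$ for every profile, whereas the example gives $0.057$. The same neutrino factory yields about $10^5$ events between $1.2$ and $1.45$~GeV, corresponding to an error of $0.003$.

\section{Summary}
\label{sec:4}

In this study, we have shown that the unitarity of lepton mixing can be tested in matter without knowing the matter density. For unitary mixing, under the conditions~\eqref{eq:ranges} and \eqref{eq:hyp}, the triangle of the evolution matrix becomes flat within a window which spans a factor of two in energy. One of the measurable quantities $\zeta_\pm$ then vanishes exactly. This holds for every density profile and also in the presence of small non-standard interactions.

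The test of Ref.~\cite{KSS2} needs the density, the mass differences and the $|U_{ej}|^2$ as inputs. Here the density is not needed at all, and the oscillation parameters are needed only to locate the window. A false signal from a mistaken density model therefore cannot occur. A nonzero result also has a definite meaning: it measures $\det(1-K^\dagger K)$, which Eq.~\eqref{eq:response} relates to the active-sterile mixing with a bounded remainder.

The method requires a $\nu_e$ beam and well normalized survival probabilities, and it has a twofold ambiguity in part of the parameter space. Our sensitivity figures are estimates. A detector simulation with systematic errors remains to be done.

\appendix
\section{Energy resolution}
\label{app}

Let $\Delta=|h|/2$. Up to a multiple of the identity, Eq.~\eqref{eq:H} reads $H=\Delta\,\mathcal M+V(x)$, where $V$ is independent of $\Delta$ and
\begin{equation}
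\|\mathcal M\|=\lambda=\frac{m^2_{\max}-m^2_{\min}}{|\Delta m^2_{\rm eff}|}
\le\frac{1+r/2}{c_{13}^2}+r<1.08 .
\end{equation}
The derivative $d^pS/d\Delta^p$ is $p!$ times an ordered integral of $p$ factors $-i\mathcal M$ separated by unitary matrices. Its norm is therefore at most $\lambda^p$.

If $\Pi_\beta$ projects on $\nu_\beta$, then $P_{\alpha\beta}-\frac12=[S^\dagger(\Pi_\beta-\frac12)S]_{\alpha\alpha}$ and $\|\Pi_\beta-\frac12\|=\frac12$. The Leibniz rule gives, for every profile,
\begin{equation}
\Big|\frac{d^4P_{\alpha\beta}}{d\Delta^4}\Big|\le M_4\equiv\tfrac12(2\lambda)^4<10.9 .
\end{equation}

Suppose that the measured curve $\bar P$ is $P$ smeared with a Gaussian of width $\omega$ in $\Delta$. The smearing solves the heat equation up to the time $\omega^2/2$. Taylor's theorem in this time gives
\begin{equation}
\big|P-\bar P+\tfrac12\omega^2\bar P''\big|\le\tfrac18\omega^4M_4 .
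\end{equation}
Replacing $\bar P''$ by a second difference with step $2\omega$ adds an error of at most $\omega^4M_4/6$. Hence
\begin{equation}
\Big|P(\Delta)-\tfrac54\bar P(\Delta)+\tfrac18\big[\bar P(\Delta+2\omega)+\bar P(\Delta-2\omega)\big]\Big|
\le\tfrac7{24}\,\omega^4M_4<3.2\,\omega^4 .
\end{equation}
A resolution of $50$~MeV at the oscillation maximum corresponds to $\omega\simeq0.14$. Under unitarity, the bias of each corrected probability is then below $1.3\times10^{-3}$. With the derivatives of Sec.~\ref{sec:3}, the resulting first-order shift of $\zeta_-$ is below $0.004$, even if all four biases add.

\end{document}
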